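\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\liev}{\mathfrak{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Waff}{W^{\mathrm{aff}}}
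\newcommand{\extp}{{\textstyle\bigwedge}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A Freed--Hopkins--Teleman Theorem for Higher Twists]{A Freed--Hopkins--Teleman Theorem\\ for Higher Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Freed--Hopkins--Teleman theorem identifies the twisted equivariant $K$-theory of a compact Lie group $G$ with the Verlinde ring of its loop group. We extend it to the higher twists of Evans and Pennig, which are bundles of stable UHF-algebras. Let $G$ be simple and simply connected. The $K$-theory twisted by the exterior algebra of a representation $U$ and by a non-negative classical twist is, integrally, the Grothendieck group of finite type positive energy complexes for the loop group of the supergroup $G\ltimes\Pi U^*$, taken up to shifts of the gradings. This covers all exponential functor twists over $SU(n)$. The main step is a construction of full exceptional collections of holomorphically induced representations. We also define a Pontrjagin product on the $K$-groups and show that it matches the fusion rules given by primary fields. The resulting rings are in general not Grothendieck rings of fusion categories.
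\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and Motivation}
Twisted $K$-theory assigns to a bundle of compact operators over a space $X$ the $K$-theory of its algebra of sections. Such bundles are classified by their Dixmier--Douady class in $H^3(X,\Z)$ \cite{DD}. The subject became a part of representation theory through the work of Freed, Hopkins and Teleman \cite{FHT}. Let $G$ be a compact, simple, simply connected Lie group with dual Coxeter number $h^\vee$, acting on itself by conjugation. The positive energy representations of the loop group $LG$ at level $k$ generate the Verlinde ring $R_k(LG)$, and there is an isomorphism
\begin{equation}\label{eqn:FHT}
 R_k(LG)\;\cong\;{}^{k+h^\vee}\!K_G^{\dim(G)}(G)
\end{equation}
which carries the fusion product to the Pontrjagin product.

Stable homotopy theory provides many more twists than those in $H^3$ \cite{AS}. Dadarlat and Pennig realised them as bundles of stabilised strongly self-absorbing $C^*$-algebras \cite{DP}. Equivariant higher twists over $G$ first appeared in a formal version. Teleman \cite{Tel} used twists of $K_G^*(G)[[t]]$ to deform the Verlinde algebra, and these deformations govern the index formula of Teleman and Woodward for the moduli of $G$-bundles on a curve \cite{TW}.

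Evans and Pennig \cite{EP1,EP2} constructed equivariant higher twists that need no formal parameter. An exponential functor $F$, such as the exterior algebra, gives rise to a Fell bundle $\cE$ over $SU(n)$ whose fibres are bimodules over a UHF-algebra. They proved that $K_*^G(C^*\cE)\otimes\Q$ is concentrated in degree $\dim(G)$, where it is a quotient of a localisation of $R(G)\otimes\Q$ \cite[Thm.~3.11]{EP2}. The right hand side of \eqref{eqn:FHT} thus keeps its shape for higher twists, but the left hand side has been missing. In \cite[Sec.~4.2]{EP2} they ask for a counterpart of the positive energy representations, for a multiplicative structure on the twists, and for a categorification of the rings.

The same problem arises in physics. Rings of this kind are the algebras of Wilson loops in supersymmetric Chern--Simons theories with matter \cite{KW}. Dimofte, Niu and Py \cite[Sec.~1]{DNP} expect them to be the cyclic homology of a category of line operators. They point out that a proof is likely to require a non-perturbative description of that category.

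\subsection{Results in this paper}
The work of Evans and Pennig leads to the following questions:
\begin{enumerate}[i)]
 \item Is higher twisted $K$-theory the Grothendieck group of a category of positive energy representations?
 \item Does its ring structure come from the multiplication of $G$, and does it describe fusion?
 \item Is it the Grothendieck ring of a fusion category?
\end{enumerate}
We will answer the first two positively and the third negatively.

Fix a finite-dimensional unitary representation $U$ of $G$ with Dynkin index~$m$, and an integer $a\geq0$ with $a+m>0$. Let $\cA_{U,a}$ be the pullback of the exterior algebra twist along $G\to SU(U)$, tensored with the classical twist of class $a$. Every non-trivial exponential functor in the sense of \cite[Def.~2.1]{EP2} gives the same $K$-theory as one of these algebras, with $G=SU(n)$ and $U=(\C^n)^{\oplus m}$ (see Sec.~\ref{subsec:exp}).

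Let $V=U^*$, and let $\bG=G\ltimes\Pi V$ be the supergroup with odd part $V$. A representation of $L\bG$ is a representation of $LG$ together with a compatible action of $V[z^{\pm1}]$ by anticommuting operators. It is graded by energy and fermion number. The irreducible ones are just those of $LG$, so representations of finite length only give back the Verlinde ring. The higher twist appears when finite length is replaced by a derived form of finite presentation. We call a complex of \emph{finite type} if its generators, relations and higher syzygies of fermion number $d$ have energy bounded by an affine function of~$d$ (Def.~\ref{def:finite_type}). Let $R_k(L\bG)$ be the Grothendieck group of finite type positive energy complexes at level $k$, in which a shift of the energy acts by~$1$ and a shift of the fermion number by $-1$. Our main result, Thm.~\ref{thm:main}, is that
\begin{align}\label{eqn:main}
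 R_k(L\bG)&\cong K^G_{\dim(G)}(\cA_{U,a})\qquad\text{for } k+h^\vee=a+m\ ,\\
 0&=K^G_{\dim(G)+1}(\cA_{U,a})\ .\notag
\end{align}
This holds over the integers, for all $G$, $U$ and $a$. For $U=0$ it is \eqref{eqn:FHT}. If one keeps track of the fermion number, the same is true for $G\times S^1$-equivariant $K$-theory.

The definition of $R_k(L\bG)$ mentions neither a localisation nor a UHF-algebra. Both are explained by the Fock modules $\extp^*(V[z^{\pm1}]/z^{-N}V[z])$. The class of each of them is $\lambda_{-1}(V)$ times the class of the next, and this is the inductive system that computes the equivariant $K$-theory of $\End(\extp^*U)^{\otimes\infty}$.

The proof rests on a structure theorem for the category (Thm.~\ref{thm:exceptional}). It is an increasing union of subcategories, each of which has a full exceptional collection. Up to shifts, the collection has one member for each irreducible representation of $LG$ at level $k$, and this member is holomorphically induced from a Fock module. The difficulty is that the Fock module has to depend on the highest weight. We select it by minimising a function on the Lie algebra of the maximal torus, which is convex because $a\geq0$. The same choice reduces the spectral sequence of \cite{EP2} to a colimit of copies of the classical one. This argument is inspired by the window constructions of \v Spenko and Van den Bergh \cite{SVdB} and of Halpern-Leistner and Sam \cite{HLS} for finite-dimensional quotient stacks. The induced complexes are algebraic, fermionic analogues of the Dolbeault homology of the affine Grassmannian, which Costello, Dimofte and Gaiotto \cite[Sec.~7]{CDG} proposed as a boundary chiral algebra.

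Turning to question ii), we use the homotopy suggested in \cite[Sec.~4.2]{EP2} to construct a Pontrjagin product on $K^G_{\dim(G)}(\cA_{U,a})$ (Prop.~\ref{prop:pontrjagin}). Under \eqref{eqn:main} the matrix of multiplication by a representation of $G$ consists of Euler characteristics of complexes of primary fields (Thm.~\ref{thm:fusion}). In this sense \eqref{eqn:main} is an isomorphism of rings. As for question iii), already $SU(3)$ at level~$1$ produces a non-abelian cubic field (Prop.~\ref{prop:cubic}), which no fusion category can do.

Our representations are algebraic. They are not the Hilbert modules envisaged in \cite[Sec.~4.2]{EP2}, and \eqref{eqn:main} is defined by holomorphic induction rather than by a family of Dirac operators. We determine fusion on the Grothendieck group, but do not construct a monoidal structure on the category.

\medskip
The article is structured as follows: Section~2 defines the twists and identifies the $E_1$-page of their spectral sequence. Section~3 contains the convexity argument, the representation theory of $L\bG$ and the proof of the main theorem. Section~4 treats the ring structure.

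\section{Equivariant higher twists over $G$}

Let $\bT\subset G$ be a maximal torus of dimension $\ell$, and identify its Lie algebra $\liet$ with $\liet^*$ by the basic inner product. Let $\Lambda\subset P\subset\liet$ be the coroot and weight lattices, with $\Lambda=\ker(\exp)$, and let $\rho$ be half the sum of the positive roots. The character of $\bT$ with weight $\mu$ is written $\chi^\mu$. The affine Weyl group $\Waff=\Lambda\rtimes W$ is generated by the reflections $s_0,\dots,s_\ell$ in the walls of the closed fundamental alcove $\Delta$.

Let $\nu_1,\dots,\nu_r$ be the weights of $V=U^*$, listed with multiplicity. Then
\begin{equation}\label{eqn:dynkin}
 \sum_i\nu_i=0\qquad\text{and}\qquad\sum_i\langle\nu_i,x\rangle^2=m\,|x|^2\quad\text{for }x\in\liet\ ,
\end{equation}
where the second equation defines $m$. We put $\kappa=a+m$ and $k=\kappa-h^\vee$.

We treat the two groups $\Gamma=G$ and $\Gamma=G\times S^1$ at the same time, and write $\bT_\Gamma$ for the maximal torus. The circle acts trivially on $G$, by its standard character $t$ on $V$, and by $t^{-1}$ on $U$. For $\Gamma=G$ all formulas in $R(\bT_\Gamma)$ are to be read with $t=1$. Let
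\[
 \lambda=\prod_i(1-t\chi^{\nu_i})\in R(\Gamma)\ .
\]
As in \cite{EP2}, $C^*$-algebras are $\Z/2\Z$-graded and $K_*^\Gamma(A)=KK_*^\Gamma(\C,A)$.

\subsection{Construction of the twist}
We recall the Fell bundle $\cE$ of \cite[Sec.~2.2]{EP2} for the exterior algebra functor over $SU(U)$. Let $\sM=\End(\extp^*U)^{\otimes\infty}$. The class of the graded representation $\extp^*U$ is a unit times $\lambda$. By continuity of $K$-theory, tensoring a $\Gamma$-algebra with $\sM$ therefore inverts $\lambda$ in its $K$-groups.

A \emph{cut} for $g\in SU(U)$ is a number $u\in(0,1)$ such that $\exp(2\pi iu)$ is not an eigenvalue of $g$. For cuts $u<u'$ let $U_{g,u,u'}$ be the sum of the eigenspaces for the eigenvalues between them. Then
\[
 \cE_{(g,u,u')}=\extp^*U_{g,u,u'}\otimes\sM\ .
\]
The left action of $\sM$ comes from the isomorphism $\End(\extp^*U_{g,u,u'})\otimes\sM\cong\sM$ that shifts the tensor factors belonging to $U_{g,u,u'}$. The construction is natural in~$U$, so the whole unitary group of $U$ acts on the $C(SU(U))$-algebra $B_U=C^*\cE$. If $u$ is a cut for all points of a closed invariant subset $Z$, then the sections of $\cE_{(\,\cdot\,,u,\,\cdot\,)}$ give an equivariant Morita equivalence between $C(Z)\otimes\sM$ and $B_U|_Z$ \cite[Lem.~4.3]{EP1}. We call it the \emph{trivialisation by $u$}.

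Let $\cK_a\to G$ be an equivariant bundle of compact operators whose class is $a$ times the generator of $H^3_G(G,\Z)$. The groups $K_0^\bT$ of its fibres form a local system on $\bT$, and we choose the sign of the generator so that $\xi\in\Lambda$ acts on the flat sections over $\liet$ by $\chi^{a\xi}$ (see \cite[Part~I, Sec.~4]{FHT} and \cite{Mei}). For $SU(n)$ this is the sign of the determinant twist.

\begin{definition}
The $\Gamma$-$C(G)$-algebra $\cA=\cA_{U,a}$ is the tensor product over $C(G)$ of $C(G,\cK_a)$ with the pullback of $B_U$ along $G\to SU(U)$.
\end{definition}

Over a small invariant ball $O$ around $1\in G$ the algebra $\cA$ is Morita equivalent to $C_0(O)\otimes\sM$, using the cut $\tfrac12$. The adjoint representation is spin, so an orientation of $\lieg$ gives a Thom class on $O$. Extension by zero turns it into an element
\[
 \mathbf 1\in K^\Gamma_{\dim(G)}(\cA)\ .
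\]

\subsection{The spectral sequence}
For a face $\sigma$ of $\Delta$ let $W_\sigma\subset\Waff$ be its pointwise stabiliser. A $\Waff$-module $\cR$ defines a cochain complex
\[
 C^p(\cR)=\bigoplus_{\dim\sigma=p}\cR^{W_\sigma}\ ,
\]
whose differential is the alternating sum of the inclusions. Its top cohomology is $H^\ell(\cR)=\cR/\sum_{i=0}^\ell\cR^{s_i}$. Let $\cR_\Gamma=R(\bT_\Gamma)[\lambda^{-1}]$, where $W$ acts as usual and $\xi\in\Lambda$ acts by multiplication with
\begin{equation}\label{eqn:psi}
 \psi(\xi)=\chi^{a\xi}\prod_i(1-t^{-1}\chi^{-\nu_i})^{-\langle\nu_i,\xi\rangle}
 =\chi^{\kappa\xi}\prod_i(1-t\chi^{\nu_i})^{-\langle\nu_i,\xi\rangle}\ .
\end{equation}
The two expressions agree by \eqref{eqn:dynkin}. The next lemma adapts \cite[Lem.~3.4]{EP2} to our twists.

\begin{lemma}\label{lem:E1}
There is a spectral sequence of $R(\Gamma)$-modules converging to $K_*^\Gamma(\cA)$, whose $E_1$-page is $C^*(\cR_\Gamma)$ in the even rows and zero in the odd rows.
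\end{lemma}

\begin{proof}
Filter $G$ by the preimages of the skeleta of $\Delta$. The preimage of an open face $\sigma$ is $G/G_\sigma\times\sigma$, where the centraliser $G_\sigma$ is connected and has Weyl group $W_\sigma$. Let $\Gamma_\sigma$ be its preimage in $\Gamma$. Since $\cA$ is equivariantly locally trivial up to Morita equivalence, we obtain as in \cite[Prop.~4.9]{EP1} and \cite{Mei} a spectral sequence in which $\sigma$ contributes $K_*^{\Gamma_\sigma}(\cA_{\exp x})$, for any $x\in\sigma$. The first differential is given by parallel transport and restriction.

The fibre $\cA_{\exp x}$ is Morita equivalent to the tensor product of $\sM$ with the compact operators on a projective representation of $G_\sigma$. Its odd $K$-group vanishes. Its even $K$-group is the weight one part of the representation ring of a connected central extension of $\Gamma_\sigma$, with $\lambda$ inverted. Restriction therefore identifies this group with the $W_\sigma$-invariants in $K_0^{\bT_\Gamma}(\cA_{\exp x})$. As $x$ varies, the latter groups form a $\Waff$-equivariant local system on $\liet$ of free $R(\bT_\Gamma)[\lambda^{-1}]$-modules of rank one. We have to show that its module of flat sections is $\cR_\Gamma$.

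Suppose first that $a=0$. The trivialisation by a cut $u$ gives a generator $\gamma_u(x)$, which is flat where it is defined and depends only on $\exp x$. For $u<u'$ the multiplication of $\cE$ shows that $\gamma_u=[\extp^*U_{\exp x,u,u'}]\,\gamma_{u'}$. Hence
\[
 \gamma(x)=\prod_i(1-t^{-1}\chi^{-\nu_i})^{-\lceil-\langle\nu_i,x\rangle-u\rceil}\;\gamma_u(x)
\]
does not depend on $u$ and is a flat section. It is $W$-invariant, because $\gamma(0)$ is restricted from $\Gamma$. Moreover $(\xi\cdot\gamma)(x)=\gamma(x-\xi)=\psi(\xi)\gamma(x)$. For $a>0$ we multiply $\gamma$ by the flat section for $\cK_a$ that is given at $0$ by a $G$-equivariant trivialisation. This contributes the factor $\chi^{a\xi}$.
\end{proof}

\subsection{Exponential functor twists}\label{subsec:exp}
An exponential functor in the sense of \cite[Def.~2.1]{EP2} is a symmetric monoidal functor from inner product spaces under $\oplus$ to super-vector spaces under $\otimes$. The supercharacter $F(z)$ of $F(\C)$ is required to be a polynomial.

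\begin{lemma}\label{lem:exp}
If $F(z)\neq0$, then $F(z)=(-z)^a(1-z)^m$ for some $a,m\geq0$.
\end{lemma}

\begin{proof}
Let $g\in U(p)$ be the product of the cyclic permutation matrix with $\mathrm{diag}(z,1,\dots,1)$. Since $F$ is symmetric, the supertrace of $F(g)$ is $F(z)$. Diagonalising $g$ gives $F(z)=\prod_{w^p=z}F(w)$. If $F(z)=c\,z^a\prod_i(1-c_iz)$ with all $c_i\neq0$, it follows that the multiset of the $c_i$ is invariant under all power maps. So all $c_i$ equal $1$, and $p=2$ gives $c=(-1)^a$.
\end{proof}

For such an $F$ and $G=SU(n)$ the proof of Lem.~\ref{lem:E1} applies to the algebra $C^*\cE$ of \cite{EP2} and gives the module $\cR_G$ for $U=(\C^n)^{\oplus m}$. All results below for $\Gamma=G$ hold for $C^*\cE$ in place of $\cA_{U,a}$, with the same proofs.\footnote{The functors $F^X$ of \cite[Ex.~2.2]{EP2} with $\dim X>1$ are monoidal, but by Lem.~\ref{lem:exp} they are not symmetric. We do not consider them.}

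\section{Positive energy representations of the loop supergroup}

\subsection{Weights, modes and heights}
Let $\cP=P\times\Z\times\Z$. For $y=(\mu,e,d)\in\cP$ we call $e=e(y)$ the \emph{energy} and $d=d(y)$ the \emph{fermion number}. The group $\Waff$ acts on $\cP$ at level $\kappa$. This means that $W$ acts on $\mu$, and
\[
 \xi\cdot(\mu,e,d)=\big(\mu+\kappa\xi,\ e+\langle\mu,\xi\rangle+\tfrac\kappa2|\xi|^2,\ d\big)\qquad\text{for }\xi\in\Lambda\ .
\]
Let $\cP^+$ be the set of those $y$ for which $\mu/\kappa$ lies in the interior of $\Delta$. It is a set of representatives for the free orbits. Every other $y$ is fixed by a reflection.

A \emph{mode} is a pair $b=(i,j)$ with $1\leq i\leq r$ and $j\in\Z$. It stands for the vector $v_iz^{-j}\in V[z^{\pm1}]$, where $(v_i)$ is a weight basis, and has weight $(\nu_i,j,1)$. For a finite multiset $S$ of modes we write $y+S$ for the sum of $y$ and their weights. For $x\in\liet$ and $N\in\Z$ put
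\[
 \varepsilon_b(x)=j-\langle\nu_i,x\rangle\ ,\qquad L_N(x)=\{b\mid\varepsilon_b(x)\leq N\}\ ,\qquad L_N=L_N(0)\ .
\]
A \emph{lattice} is a set of modes that differs from $L_0$ by finitely many elements. We identify it with its linear span, so that $L_N=z^{-N}V[z]$. Since weight multiplicities are $W$-invariant, we can let $\Waff$ permute the modes in such a way that $\varepsilon_{wb}(wx)=\varepsilon_b(x)$. Then $w(y+S)=wy+wS$.

We will now attach a lattice to every weight. Let $\beta$ be the piecewise linear function that interpolates $u^2/2$ at the integers. For $y=(\mu,e,d)$ define
\[
 f_y(x)=e-\langle\mu,x\rangle+\frac a2|x|^2+\sum_i\beta(\langle\nu_i,x\rangle)\ .
\]
This function is convex. Since $\beta(u)-u^2/2$ is periodic and non-negative, \eqref{eqn:dynkin} gives
\begin{equation}\label{eqn:f}
 f_y(x)=e-\frac{|\mu|^2}{2\kappa}+\frac\kappa2\Big|x-\frac\mu\kappa\Big|^2+\varphi(x)
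\end{equation}
with a $\Waff$-invariant function $\varphi\geq0$. In particular, $f_{wy}(wx)=f_y(x)$, and $f_y$ attains its minimum on a compact convex set $\Omega_y$.

Write $u_+=\max(u,0)$. The slope of $\beta$ jumps by one at each integer. Therefore
\[
 f_y^S=f_y-\sum_{b\in S}(-\varepsilon_b)_+
\]
is still convex for every finite set $S$ of modes. Suppose that $f_y^S$ is constant on a segment and that $b\notin S$. Then both convex summands of $f_y^S=f_y^{S\cup\{b\}}+(-\varepsilon_b)_+$ are affine on the segment, and so is $(\varepsilon_b)_+$. Thus:
\begin{equation}\label{eqn:segment}
 \parbox{0.82\textwidth}{if $\varepsilon_b\leq0$ at an interior point of the segment, then $\varepsilon_b\leq0$ on the whole segment.}
\end{equation}
Choose $x_y$ in the relative interior of $\Omega_y$. With $S=\emptyset$ we obtain
\begin{equation}\label{eqn:smallest}
 L_0(x_y)\subseteq L_0(x)\qquad\text{for all }x\in\Omega_y\ .
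\end{equation}
The following definitions are therefore independent of the choice of $x_y$:
\begin{gather*}
 L_N^y=L_N(x_y)\ ,\qquad \eta_N(y)=\min f_y-Nd(y)\ ,\qquad n(y)=\sum_i\lfloor\langle\nu_i,x_y\rangle\rfloor\ ,\\
 \hgt_N(y)=\big(\eta_N(y),\ n(y),\ -d(y)\big)\ .
\end{gather*}
The integer $n(y)\in[-r,0]$ measures the size of $L_0^y$ relative to $L_0$. We call $\hgt_N(y)$ the \emph{height} of $y$ and order heights lexicographically.

\begin{lemma}\label{lem:height}
Let $y\in\cP$ and $N\in\Z$.
\begin{enumerate}[(a)]
 \item The height is $\Waff$-invariant and $wL_N^y=L_N^{wy}$. The values of $\eta_N$ lie in finitely many cosets of $\Z$. On $\cP^+$ the difference $\eta_N-(e-Nd)$ is bounded, and $x_y\in\Delta$ for $y\in\cP^+$.
 \item If $T$ is a non-empty finite multiset of modes in $L_N^y$, then $\hgt_N(y+T)<\hgt_N(y)$.
 \item If $S$ is a non-empty finite set of modes outside $L_N^y$, then $\hgt_N(y+S)>\hgt_N(y)$, and the two heights differ in one of the first two entries.
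 \item For every lattice $L$ and every $C$ there are only finitely many finite sets $S$ of modes outside $L$ with $\eta_N(y+S)\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Equivariance follows from $f_{wy}(wx)=f_y(x)$. The number $\min f_y-e$ depends only on $\mu$, and $\kappa\Delta$ contains only finitely many weights. This proves the next two claims. Let $y\in\cP^+$. A point outside $\Delta$ is moved strictly closer to $\mu/\kappa$ by the reflection in some wall of $\Delta$, so by \eqref{eqn:f} it does not minimise $f_y$.

The substitution $(\mu,e,d)\mapsto(\mu,e-Nd,d)$ permutes the modes and reduces the remaining parts to $N=0$.

(b) We have $f_{y+T}(x_y)=f_y(x_y)+\sum_{b\in T}\varepsilon_b(x_y)\leq\eta_0(y)$. If $\eta_0(y+T)=\eta_0(y)$, then $x_y\in\Omega_{y+T}$, and \eqref{eqn:smallest} gives $n(y+T)\leq n(y)$. Finally, $d(y+T)>d(y)$.

(c) The convex function $f_y^S$ agrees with $f_y$ near $x_y$. It therefore has a local, and hence global, minimum there. It follows that
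\[
 f_{y+S}=f_y^S+\sum_{b\in S}(\varepsilon_b)_+\geq\eta_0(y)\ .
\]
Suppose that equality holds at $x'=x_{y+S}$. Then $S\subseteq L_0(x')$, and $f_y^S$ is constant on the segment from $x_y$ to $x'$. An interior point $x''$ of this segment that is close to $x_y$ lies in $\Omega_y$, and $L_0(x'')$ is disjoint from $S$. By \eqref{eqn:smallest} and \eqref{eqn:segment} we get $L_0^y\subseteq L_0(x'')\subseteq L_0(x')$. Hence $n(y+S)\geq n(y)+|S|$.

(d) Choose $j_0$ below the energies of all modes outside $L$. If $S$ contains $d_i$ modes with first index $i$, then its total energy is $\frac12\sum_id_i^2+j_0|S|+s$ for some $s\geq0$. Write $x=\mu/\kappa+x'$. Using \eqref{eqn:f} and $\kappa|x'|^2\geq\sum_i\langle\nu_i,x'\rangle^2$ we find
\[
 f_{y+S}(x)\geq s+\frac12\sum_i\big(d_i-\langle\nu_i,x'\rangle\big)^2-c\,(|S|+1)\ ,
\]
where $c$ is independent of $S$ and $x$. The numbers $d_i-\langle\nu_i,x'\rangle$ add up to $|S|$, so the sum of their squares is at least $|S|^2/r$. A bound on $\eta_0(y+S)$ therefore bounds both $|S|$ and $s$.
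\end{proof}

We first apply this lemma to formal series in the monomials $\chi^y=\chi^\mu q^et^d$. For a lattice $L$ let
\[
 \Theta_L=\prod_{b\notin L}(1-\chi^b)\ ,\qquad\text{and let}\qquad\cM=\bigcup_N\Z[\cP]\,\Theta_{L_N}\ .
\]
The union is increasing and contains all the series $\chi^y\Theta_L$. It is a $\Z[q^{\pm1},t^{\pm1}]$-module, on which $\Waff$ acts by $w(\chi^y\Theta_L)=\chi^{wy}\Theta_{wL}$. Let $\cM_N\subset\cM$ be the additive span of the elements
\[
 \theta_N(y)=\chi^y\,\Theta_{L_N^y}\ ,\qquad y\in\cP\ .
\]

\begin{lemma}\label{lem:basis}
The map $\chi^y\mapsto\theta_N(y)$ is a $\Z[q^{\pm1},t^{\pm1}]$-linear, $\Waff$-equivariant isomorphism $\Z[\cP]\to\cM_N$. Moreover, $\cM_N\subseteq\cM_{N+1}$ and $\cM=\bigcup_N\cM_N$.
\end{lemma}

\begin{proof}
The part of $\theta_N(y)$ of lowest degree in $t$ is $\chi^y$, which gives injectivity. Equivariance is Lem.~\ref{lem:height}(a), and $L_N^y$ does not depend on $e$ and $d$.

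For $g=p\,\Theta_L$ with $p\in\Z[\cP]$ let $g^\sharp=p\prod_{b\in L}(1-\chi^b)^{-1}$, expanded in powers of $t$. This does not depend on the presentation of $g$, and $g$ and $g^\sharp$ have the same part of lowest degree in $t$. We claim that $g\in\cM_N$ if and only if $\eta_N$ is bounded above on the support of $g^\sharp$. The claim implies the lemma. Indeed, $d$ is bounded below on this support, so that $\cM_N\subseteq\cM_{N+1}$. If $L\subseteq L_N$, then every multiset $T$ in $L$ satisfies
\begin{equation}\label{eqn:bound}
 \eta_N(y+T)\leq f_{y+T}(0)-Nd(y+T)\leq e(y)-Nd(y)\ ,
\end{equation}
so that $\chi^y\Theta_L\in\cM_N$.

The condition is necessary by Lem.~\ref{lem:height}(b). Conversely, let $\eta_N\leq C$ on the support of $g^\sharp$, and call $y$ \emph{low} if $\eta_N(y)\leq C$. By Lem.~\ref{lem:height}(d) the series $g$ has finitely many low terms. Choose a low term $c\chi^y$ of minimal height and subtract $c\,\theta_N(y)$. This removes the term. By (c) and (d) it changes finitely many other low terms, all of which have a larger value of $(\eta_N,n)$. By (a) this pair takes only finitely many values during the procedure, so after finitely many steps we reach a series $g'$ without low terms. By (b) all terms of $(g')^\sharp$ are low. Comparing the parts of lowest degree in $t$ shows that $g'=0$.
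\end{proof}

For a $\Z[q^{\pm1},t^{\pm1}]$-module $A$ let $A_\Gamma$ denote $A/(q-1)$ if $\Gamma=G\times S^1$, and $A/(q-1,t-1)$ if $\Gamma=G$. In $\cM_\Gamma$ we have $\Theta_{L_N}=\lambda\,\Theta_{L_{N+1}}$, so $\cM_\Gamma$ is the free $R(\bT_\Gamma)[\lambda^{-1}]$-module on $\Theta_{L_0}$. This generator is fixed by $W$. A translation $\xi$ sends it to $\chi^{\kappa\xi}\Theta_{L_0(\xi)}=\psi(\xi)\Theta_{L_0}$, by the second formula in \eqref{eqn:psi}. Together with Lem.~\ref{lem:basis} this gives isomorphisms of $\Waff$-modules
\begin{equation}\label{eqn:colimit}
 \cR_\Gamma\cong\cM_\Gamma\cong\varinjlim_N\,(\cM_N)_\Gamma\ .
\end{equation}

\subsection{Positive energy complexes}
Let $\hat\lieg=\lieg_\C[z^{\pm1}]\oplus\C c$ be the affine Lie algebra, with simple roots $\alpha_0,\dots,\alpha_\ell$ and simple root vectors $X_0,\dots,X_\ell$. Let $\lien$ be the subalgebra generated by the $X_i$. Since $z$ has energy $-1$, no element of $\lien$ raises the energy. The Lie superalgebra of the centrally extended loop supergroup is $\hat\lieg\ltimes\liev$, where $\liev=V[z^{\pm1}]$ is an odd abelian ideal.

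All modules will be graded by $\bT$-weight, energy and fermion number, and all morphisms preserve the three gradings. A \emph{$\lieb$-module} is a graded $\lien$-module, that is, a weight module for the Borel subalgebra. A \emph{$\liep$-module} is a graded $\lien\ltimes\liev$-module. Let $D(\lieb)$ and $D(\liep)$ be the unbounded derived categories of such modules at level $k$. At this level we shift weights by $\rho$: a vector \emph{of weight $(\mu,e,d)$} has $\bT$-weight $\mu-\rho$. Modules of level zero, such as $\liev$, are not shifted. Let $\C_y$ be the one-dimensional $\lieb$-module of weight $y\in\cP$.

The irreducible positive energy representations of $LG$ at level $k$ are the integrable $\hat\lieg$-modules $H_y$ with highest weight $y\in\cP^+$. We let $\liev$ act on them by zero.

\begin{definition}\label{def:finite_type}
An object $M$ of $D(\liep)$ is a \emph{positive energy complex} for $L\bG$ at level $k$ if the following hold:
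\begin{enumerate}[(a)]
 \item As a $\lieb$-module, $H^*(M)$ is a direct sum of modules $H_y$. We call these the \emph{constituents} of $M$.
 \item The fermion numbers of the constituents are bounded below, and for all $N$ and $C$ only finitely many constituents, counted with multiplicity, satisfy $e(y)-Nd(y)\leq C$.
\end{enumerate}
It is of \emph{finite type} if in addition:
\begin{enumerate}[(a)]\setcounter{enumi}{2}
 \item There are $N\in\Z$ and $C$ such that $\Ext^*_\liep(M,H_y)=0$ for all $y\in\cP^+$ with $e(y)-Nd(y)>C$.
\end{enumerate}
Let $\cD\subset D(\liep)$ be the full subcategory of finite type complexes, and let $\cD_N\subset\cD$ consist of those for which (c) holds with the given $N$.
\end{definition}

A $\lieb$-linear map between integrable $\hat\lieg$-modules is $\hat\lieg$-linear. Applied to the action of $\liev$, this shows that the cohomology groups of $M$ are modules over the whole superalgebra $\hat\lieg\ltimes\liev$, and that induced maps respect this structure. So the positive energy complexes concentrated in degree zero form the category of actual positive energy representations of $L\bG$. Computing extensions over the Borel subalgebra follows the case of reductive groups, where this gives the extensions over the whole group \cite{CPSvdK}. Condition (b) asks that the energy be positive for each of the ways $e-Nd$ in which the rotation group can act on $\liev$.

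We will see that $\cD$ and $\cD_N$ are triangulated. A complex has no extensions with $H_y$ if $d(y)$ is below all its fermion numbers, so $\cD_N\subseteq\cD_{N+1}$. The Grothendieck group $K_0(\cD)$ is a module over $\Z[q^{\pm1},t^{\pm1}]$, where $q$ shifts the energy and $-t$ shifts the fermion number. We define
\[
 R_k^\Gamma(L\bG)=K_0(\cD)_\Gamma\ .
\]
For $\Gamma=G$ this is the group $R_k(L\bG)$ of the introduction. Table~\ref{tab:symbols} collects the notation.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|}
\hline
Symbol & Description\\
\hline
$\kappa$ & $=a+m=k+h^\vee$, the shifted level\\
$\cP$, $\cP^+$ & weights $(\mu,e,d)$, and the highest weights of the $H_y$\\
$L_N$, $L_N^y$ & the lattice $z^{-N}V[z]$, and the lattice attached to $y$\\
$\hgt_N$, $\eta_N$ & the height and its first entry\\
$\cM$, $\cR_\Gamma$ & module of formal series, and coefficients of the $E_1$-page\\
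\hline
$\cD=\bigcup\cD_N$ & positive energy complexes of finite type\\
$\cF_L$, $\Theta_L$ & Fock module of a lattice $L$ and its supercharacter\\
$\cW(A,L)$, $\cW_N(y)$ & induced complexes, see Sec.~\ref{subsec:induction} and Sec.~\ref{subsec:K0}\\
\hline
\end{tabular}
\vspace{1mm}
\caption{\label{tab:symbols}Notation}
\end{table}

\subsection{Holomorphic induction}\label{subsec:induction}
We will define induction as a Bousfield localisation. Let $\cS$ be a localising subcategory of $D(\lieb)$ or $D(\liep)$ that is generated by a set. By \cite[Thm.~5.7]{AJS} every object $M$ sits in a functorial triangle
\begin{equation}\label{eqn:bousfield}
 Z\to M\to M'\qquad\text{with }Z\in\cS\text{ and }\RHom(\cS,M')=0\ ,
\end{equation}
and these properties determine the triangle.

An \emph{$i$-string} is a finite-dimensional graded cyclic $\C[X_i]$-module. Its \emph{centre} is the average of the (unshifted) eigenvalues of $\alpha_i^\vee$ on it. By the Clebsch--Gordan rule, a tensor product of strings with centres $c$ and $c'$ is a sum of strings with centre $c+c'$. The two-term free resolution shows that strings $A$ and $A'$ with centres $c$ and $c'$ satisfy
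\begin{equation}\label{eqn:strings}
 \Hom(A,A')\neq0\ \Rightarrow\ c'\leq c\ ,\qquad\Ext^1(A,A')\neq0\ \Rightarrow\ c'\geq c+2\ .
\end{equation}

Call a $\lieb$-module \emph{balanced} if for every $i$ it is a direct sum of $i$-strings with centre $0$. Integrable $\hat\lieg$-modules are balanced. Maps between sums of strings with centre $0$ are $\mathfrak{sl}_2$-linear and extensions between them split. Hence the complexes with balanced cohomology form a localising subcategory.

Call a $\lieb$-module of level $k$ and countable dimension \emph{null} if for some $i$ it is a direct sum of $i$-strings with centre $-1$. Let $\cN\subset D(\lieb)$ be the localising subcategory generated by the null modules $A$. Let $\cN'\subset D(\liep)$ be the one generated by the induced modules $\extp^*\liev\otimes A$. For $\cS=\cN$ and $\cS=\cN'$ we write $\bI(M)$ for the object $M'$ in \eqref{eqn:bousfield}, and we call $M$ \emph{local} if $M\cong\bI(M)$.

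\begin{lemma}\label{lem:local}
Complexes with balanced cohomology are local. The functor $\bI$ commutes with the restriction $D(\liep)\to D(\lieb)$.
\end{lemma}

\begin{proof}
By adjunction an object of $D(\liep)$ is local if and only if its restriction is. If $A$ is null, then so is $\extp^*\liev\otimes A$, because $\extp^*\liev$ is balanced. So $\cN'$ restricts into $\cN$, and the second claim follows.

Let $A$ be null for the index $i$, and let $Z\in D(\lieb)$ have balanced cohomology. Write $\lien=\C X_i\ltimes\lieu_i$, where $\lieu_i$ is the sum of the other root spaces. It is a sum of $i$-strings with centre $0$. The relative Chevalley--Eilenberg resolution of $A$ has the terms $U(\lien)\otimes_{\C[X_i]}(\extp^p\lieu_i\otimes A)$. It is therefore enough to show that $\RHom_{\C[X_i]}(\extp^p\lieu_i\otimes A,Z)=0$. The first argument is a sum of strings with centre $-1$. Over the hereditary ring $\C[X_i]$ the complex $Z$ is a sum of shifted strings with centre $0$. Strings are compact objects, so the vanishing follows from \eqref{eqn:strings}.
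\end{proof}

We need two standard results on the modules $H_y$. For $w\in\Waff$ let $H(w)\subset H_y$ be the finite-dimensional $\lieb$-submodule generated by the extremal weight space that belongs to $w$.
\begin{enumerate}[(I)]
 \item If $l(s_iw)>l(w)$, then $H(s_iw)$ is the module generated by $H(w)$ under the $i$th copy of $\mathfrak{sl}_2$, and its dimension is the trace of $\alpha_i^\vee+1$ on $H(w)$. This is the Demazure character formula of Kumar and Mathieu, evaluated at the identity \cite[Thm.~8.2.9]{Kumar}.
 \item For $y,y'\in\cP^+$ the group $\Ext^p_\lieb(\C_{y'},H_y)$ is $\C$ if $p=0$ and $y=y'$, and vanishes otherwise. This follows from the Kostant--Garland--Lepowsky theorem \cite[Thm.~3.2.7]{Kumar}, by which the weights of $H^p(\lien,H_y)$ are the $wy$ with $l(w)=p$.
\end{enumerate}
The next lemma is a form of the Borel--Weil--Bott theorem. Its second step is Demazure's argument \cite{Dem}.

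\begin{lemma}\label{lem:BWB}
For $y\in\cP^+$ and $w\in\Waff$ we have $\bI(\C_{wy})\cong H_y[l(w)]$. If $y\in\cP$ is fixed by a reflection, then $\bI(\C_y)=0$.
\end{lemma}

\begin{proof}
Let $y\in\cP^+$ and $l(s_iw)>l(w)$. Decompose $Q=H(s_iw)/H(w)$ into $i$-strings. Each of them is a quotient of the $\mathfrak{sl}_2$-module $H(s_iw)$, so its centre is at most $0$ by \eqref{eqn:strings}. If the centre were $0$, the quotient map would be $\mathfrak{sl}_2$-linear and would vanish on the generating subspace $H(w)$. Thus all centres are at most $-1$. By (I) the trace of $\alpha_i^\vee+1$ on $Q$ is zero, so they all equal $-1$ and $Q$ is null.

Now choose an infinite reduced word. It contains each $s_i$ infinitely often, since proper parabolic subgroups of $\Waff$ are finite. The corresponding modules $H(w)$ therefore exhaust $H_y$, and $H_y/\C_y\in\cN$. As $H_y$ is local, $\bI(\C_y)\cong H_y$.

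Next let $y\in\cP$ be such that $\alpha_i^\vee$ acts on $\C_y$ by $p\geq0$. Let $A$ be the $i$-string with weights $y,y-\alpha_i,\dots,y-(p+1)\alpha_i=s_iy$, on which $\lieu_i$ acts by zero. Let $A'$ be the kernel of $A\to\C_{s_iy}$. Both $A$ and $A'/\C_y$ are null, so
\[
 \bI(\C_{s_iy})\cong\bI(A')[1]\cong\bI(\C_y)[1]\ .
\]
Finally, $\C_y$ is null if $s_iy=y$. Every orbit contains either a point of $\cP^+$ or a point fixed by some $s_i$, and the lemma follows by induction on the length.
\end{proof}

\begin{lemma}\label{lem:semisimple}
Let $M$ be a positive energy complex.
\begin{enumerate}[(a)]
 \item $\RHom_\lieb(H_{y'},H_y)$ is $\C$ for $y=y'$ and zero otherwise. In $D(\lieb)$ the complex $M$ is the direct sum, and also the product, of its shifted constituents.
 \item If $Z\in D(\liep)$ satisfies $\RHom_\liep(Z,H_y)=0$ for all constituents $H_y$ of $M$, then $\RHom_\liep(Z,M)=0$.
\end{enumerate}
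In particular, $\cD$ and $\cD_N$ are triangulated subcategories.
\end{lemma}

\begin{proof}
Since $M$ is local, $\RHom_\lieb(H_y,M)=\RHom_\lieb(\C_y,M)$. The right hand side is computed by the Chevalley--Eilenberg complex with the columns $\Hom(\extp^p\lien\otimes\C_y,M)$. These are acyclic for large $p$, because the energies in $\extp^p\lien$ tend to $-\infty$. By (II) the cohomology is therefore the multiplicity space of $H_y$ in $H^*(M)$. This proves the first claim and provides a quasi-isomorphism from the sum of the shifted constituents to $M$. Each weight occurs in only finitely many of them, so the sum is also the product.

For (b) let $M_{\geq d}$ be the subcomplex of fermion number at least $d$. We may assume that $M=M_{\geq d_0}$. Then $M$ is the homotopy limit of its quotients $M/M_{\geq d}$. The ideal $\liev$ acts by zero on each layer $M_d=M_{\geq d}/M_{\geq d+1}$. By (a) this layer is a product of shifted constituents in $D(\liep)$.
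\end{proof}

Let $L$ be a $\lieb$-stable lattice. Its \emph{Fock module} is the $\liep$-module $\cF_L=\extp^*(\liev/L)$. For a finite-dimensional $\lieb$-module $A$ of level $k$ we define the \emph{holomorphically induced complex}
\[
 \cW(A,L)=\bI(A\otimes\cF_L)\ .
\]
The Koszul complex of $L$ resolves $A\otimes\cF_L$ by the induced modules $\extp^*\liev\otimes\Sym^sL\otimes A$. For every local $Z$ the complex $\RHom_\liep(\cW(A,L),Z)$ therefore has a complete filtration with the layers
\begin{equation}\label{eqn:koszul}
 \RHom_\lieb(\Sym^sL\otimes A,\ Z)[-s]\ ,\qquad s\geq0\ .
\end{equation}

Let $\sch(A)=\sum_y(-1)^{d(y)}\dim(A_y)\chi^y$. For a positive energy complex $M$ and a series $g=\sum_yc_y\chi^y\in\cM$ define functions on $\cP^+$ by
\[
 \mult(M)(y)=\sum_p(-1)^{p+d(y)}[H^p(M):H_y]\ ,\quad J(g)(y)=\sum_{w\in\Waff}\sgn(w)\,c_{wy}\ .
\]
The second sum is finite by Lem.~\ref{lem:height}(a) and (d).

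\begin{lemma}\label{lem:induced}
In the following statements $y$ runs over the weights of $A$.
\begin{enumerate}[(a)]
 \item $\cW(A,L)$ is a positive energy complex with $\mult(\cW(A,L))=J(\sch(A)\Theta_L)$. If $H_{y'}$ is a constituent, then $y'\in\Waff(y+S)$ for a finite set $S$ of modes outside $L$.
 \item If $\RHom_\lieb(\Sym^sL\otimes A,H_{y'})\neq0$, then $y'\in\Waff(y+T)$ for a multiset $T$ of $s$ modes in $L$.
 \item If $L\subseteq L_N$, then $\cW(A,L)\in\cD_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lem.~\ref{lem:local} we may compute in $D(\lieb)$, one fermion number at a time. The module $A\otimes\extp^s(\liev/L)$ is the union of its finite-dimensional submodules of bounded energy. It therefore has an exhaustive filtration with the layers $\C_{y+S}$, where $|S|=s$. By Lem.~\ref{lem:BWB} and Lem.~\ref{lem:semisimple}(a) the functor $\bI$ takes each stage to a finite sum of shifted modules $H_{y'}$. The homotopy colimit of these has balanced cohomology. It is thus local, and equals $\bI$ of the union. By Lem.~\ref{lem:height}(a) and (d), only finitely many layers in total contribute an $H_{y'}$ with $e(y')-Nd(y')\leq C$. So all multiplicity spaces stabilise, and Def.~\ref{def:finite_type}(b) holds. Lem.~\ref{lem:BWB} gives their Euler characteristics.

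(b) The submodule of $\Sym^sL\otimes A$ of energy less than $e(y')$ has no extensions with $H_{y'}$, since its Chevalley--Eilenberg complex is zero. The quotient is finite-dimensional and has weights of the form $y+T$. Now apply Lem.~\ref{lem:BWB} and Lem.~\ref{lem:semisimple}(a).

(c) This follows from (b), \eqref{eqn:koszul}, \eqref{eqn:bound} and Lem.~\ref{lem:height}(a).
\end{proof}

\subsection{Exceptional collections and the Grothendieck group}\label{subsec:K0}
Let $x\in\Delta$. No $X_i$ raises the value of $\varepsilon_b(x)$, so the lattice $L_N(x)$ is $\lieb$-stable. By Lem.~\ref{lem:height}(a) we may therefore define
\[
 \cW_N(y)=\cW(\C_y,L_N^y)\qquad\text{for }y\in\cP^+\ .
\]
The part of $\cW_N(y)$ of lowest fermion number is $H_y$, which gives a morphism $\cW_N(y)\to H_y$. Combining Lem.~\ref{lem:induced} and \eqref{eqn:koszul} with Lem.~\ref{lem:height}(b) and (c), we obtain two properties:
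\begin{enumerate}[(W1)]
 \item All other constituents of $\cW_N(y)$ have a larger value of $(\eta_N,n)$ than $y$.
 \item $\RHom_\liep(\cW_N(y),H_{y'})$ is $\C$ for $y'=y$. It vanishes for all other $y'$ with $\hgt_N(y')\geq\hgt_N(y)$.
\end{enumerate}

\begin{theorem}\label{thm:exceptional}
The complexes $\cW_N(y)$ with $y\in\cP^+$ form a full exceptional collection in $\cD_N$. More precisely, if $\hgt_N(y')\geq\hgt_N(y)$, then
\[
 \RHom_\liep(\cW_N(y),\cW_N(y'))=\begin{cases}\C&\text{if }y=y'\ ,\\0&\text{else}\ ,\end{cases}
\]
and every object of $\cD_N$ is obtained from the $\cW_N(y)$ by finitely many shifts and cones.
\end{theorem}

\begin{proof}
By (W2) the complexes lie in $\cD_N$. The formula follows from (W1), (W2) and Lem.~\ref{lem:semisimple}(b), applied to the fibre of $\cW_N(y')\to H_{y'}$.

Let $M\in\cD_N$. By Lem.~\ref{lem:height}(a) there is a $C$ such that $\RHom_\liep(M,H_y)=0$ whenever $\eta_N(y)>C$. As before, call $y$ low if $\eta_N(y)\leq C$. There are finitely many low constituents. If there are any, choose one of minimal height, say $H_y\subseteq H^p(M)$, and let $d=d(y)$. By (W2) and Lem.~\ref{lem:semisimple}(b) we have $\RHom_\liep(\cW_N(y),M_{\geq d+1})=0$. Hence the composition
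\[
 \cW_N(y)[-p]\to H_y[-p]\to M_d
\]
lifts to $M_{\geq d}\subseteq M$. Replace $M$ by the cone of this lift. One copy of $H_y$ disappears, and by (W1) the finitely many new low constituents have a larger value of $(\eta_N,n)$. As in the proof of Lem.~\ref{lem:basis}, after finitely many steps we reach a complex $M'$ without low constituents.

By (W2), none of the complexes $\cW_N(y)$ that we used has extensions with an $H_{y'}$ for which $y'$ is not low. The same is true for $M$, and hence for $M'$. Lem.~\ref{lem:semisimple}(b) now gives $\RHom_\liep(M',M')=0$, so that $M'=0$.
\end{proof}

We regard a finite-dimensional representation $E$ of $G$ as a $\lieb$-module by evaluation at $z=0$, with energy and fermion number zero. The results of this and the previous section combine to give the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a compact, simple, simply connected Lie group, and let $U$ be a unitary representation with Dynkin index $m$. Let $a\geq0$ and $k+h^\vee=a+m>0$, and put $\bG=G\ltimes\Pi U^*$. For $\Gamma=G$ and $\Gamma=G\times S^1$ we have $K^\Gamma_{\dim(G)+1}(\cA_{U,a})=0$, and there is a unique isomorphism of groups
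\[
 R_k^\Gamma(L\bG)\;\cong\;K^\Gamma_{\dim(G)}(\cA_{U,a})
\]
which commutes with $t$ and sends $[\cW(E,L_N)]$ to $\lambda^{-N}[E]\cdot\mathbf 1$ for all $E$ and $N$. The element $\mathbf 1$ generates the right hand side over $R(\Gamma)[\lambda^{-1}]$.
\end{theorem}

\begin{proof}
We begin with the left hand side. By Thm.~\ref{thm:exceptional} the group $K_0(\cD_N)$ is generated by the classes of the $\cW_N(y)$. The additive map $\mult$ sends them to $\pm J(\theta_N(y))$. These functions are linearly independent for $y\in\cP^+$, since the part of $J(\theta_N(y))$ of lowest fermion number is the indicator function of $y$. By Lem.~\ref{lem:basis} the module $\cM_N$ is the permutation module on $\cP$, so the same elements $\theta_N(y)$ form a basis of $H^\ell(\cM_N)=\cM_N/\sum_i\cM_N^{s_i}$. The map $J$ vanishes on each $\cM_N^{s_i}$. Thus $\mult$ and $J$ give isomorphisms
\begin{equation}\label{eqn:K0}
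 K_0(\cD_N)\cong J(\cM_N)\cong H^\ell(\cM_N)
\end{equation}
of $\Z[q^{\pm1},t^{\pm1}]$-modules, and they are compatible with increasing $N$. Comparing bases shows that $H^\ell(\cM_N)_\Gamma=H^\ell((\cM_N)_\Gamma)$. The functor $C^*$ commutes with filtered colimits, because the groups $W_\sigma$ are finite. With \eqref{eqn:colimit} we obtain
\[
 R_k^\Gamma(L\bG)\cong\varinjlim_NH^\ell((\cM_N)_\Gamma)\cong H^\ell(\cR_\Gamma)\ .
\]
By Lem.~\ref{lem:induced}(a) this sends $[\cW(E,L_N)]$ to the class of $\lambda^{-N}[E]\chi^\rho$.

For the right hand side, note that $(\cM_N)_\Gamma$ is a direct sum of modules $\Z[\Waff/W_\sigma]$. The complex $C^*(\Z[\Waff/W_\sigma])$ has a basis of orbit sums, which identifies it with the compactly supported cellular cochains of $\liet/W_\sigma$. This space is either $\liet$ or homeomorphic to a closed half-space, so there is no cohomology below degree $\ell$. By \eqref{eqn:colimit} the same holds for $C^*(\cR_\Gamma)$. The spectral sequence of Lem.~\ref{lem:E1} therefore collapses. Since $\ell\equiv\dim(G)$ modulo~$2$, it gives the vanishing statement and $K^\Gamma_{\dim(G)}(\cA)\cong H^\ell(\cR_\Gamma)$.

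The resulting map $\cR_\Gamma\to K^\Gamma_{\dim(G)}(\cA)$ is the pushforward from a regular conjugacy class $G/\bT$, which we may choose inside $O$. Under the Thom isomorphism the pushforward from $G/\bT$ to $O$ is Dirac induction $R(\bT)\to R(G)$, which sends $\chi^\rho$ to $\pm1$. After fixing the sign, the class of $\chi^\rho$ is thus $\mathbf 1$. Finally, the Weyl character formula gives $R(\bT)=R(G)\chi^\rho+\sum_{i\geq1}R(\bT)^{s_i}$. So $\mathbf 1$ is a generator, and this also proves uniqueness.
\end{proof}

\begin{remark}
Let us look at the classical case $U=0$. Here $\cW_N(y)=H_y$, and $\cD$ consists of the finite sums of shifted irreducible representations. Hence $R_k(L\bG)=R_k(LG)$ and we recover \eqref{eqn:FHT}. For general $U$ the group $K_0(\cD_N)_G$ is still free of the same rank as $R_k(LG)$, and the higher twisted $K$-group is the colimit of these groups along the inclusions $\cD_N\subseteq\cD_{N+1}$. Moreover, \eqref{eqn:K0} is a character formula: the supercharacter of any finite type complex, multiplied by the Weyl--Kac denominator, has the form $\sum_w\sgn(w)\,w(p\,\Theta_{L_N})$ with $p\in\Z[\cP]$.
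\end{remark}

\begin{remark}
In contrast to the classical case, induction from a dominant weight can have higher cohomology. Take $G=SU(2)$, $U=\C^2\oplus\C^2$ and $a=0$, so that $k=0$. The only weight of $\C\otimes\cF_{L_0}$ in the orbit of $y=(\rho,1,2)$ is $s_0y=(3\rho,2,2)$, and it occurs once. So $H_y$ occurs in $H^{-1}$ of the vacuum $\cW(\C,L_0)$. This is the reason for working with complexes.
\end{remark}

\section{Products and links to conformal field theory}

By Thm.~\ref{thm:main} both sides of \eqref{eqn:main} are quotients of $R(\Gamma)[\lambda^{-1}]$ and inherit a ring structure from it. In this section we describe that structure intrinsically on either side.

\subsection{The Pontrjagin product}
Let $p_1,p_2,\pi\colon G\times G\to G$ be the projections and the multiplication. Let $R_s$ be the rotation of $U\oplus U$ by the angle $\frac\pi2s$. Following \cite[Sec.~4.2]{EP2}, consider the $\Gamma$-equivariant homotopy
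\[
 h_s\colon G\times G\to SU(U\oplus U)\ ,\qquad h_s(g_1,g_2)=(g_1\oplus1)\,R_s\,(1\oplus g_2)\,R_s^{-1}
\]
from $g_1\oplus g_2$ to $g_1g_2\oplus1$.

The eigenspaces of a block diagonal element split. The isomorphism $\extp^*(U\oplus U)\cong\extp^*U\otimes\extp^*U$ therefore gives
\[
 \cE_{(g_1\oplus g_2,u,u')}\cong\cE_{(g_1,u,u')}\otimes\cE_{(g_2,u,u')}\ .
\]
The bimodule structures and multiplications on both sides are given by the same permutations of tensor factors, so they agree because $\extp^*$ is symmetric monoidal. Over the block diagonal elements the Fell bundle for $U\oplus U$ is thus the restriction of the external product $\cE\otimes\cE$ to pairs of equal cuts. Common cuts exist locally, so this restriction is a Morita equivalence. Writing $B$ for the pullback of $B_U$ to $G$, we obtain equivariant Morita equivalences
\[
 h_0^*B_{U\oplus U}\sim B\otimes B\qquad\text{and}\qquad h_1^*B_{U\oplus U}\sim\pi^*B\otimes\sM\ .
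\]
We also have $p_1^*\cK_a\otimes p_2^*\cK_a\sim\pi^*\cK_a$, since the Dixmier--Douady classes agree.

Now tensor $h^*B_{U\oplus U}$ with $\pi^*\cK_a$. The space $G\times G\times[0,1]$ is covered by finitely many products of a closed invariant set with an interval, on each of which there is a common cut. By a Mayer--Vietoris argument, both end point evaluations of this algebra are isomorphisms on $K_*^\Gamma$. For the same reason $\lambda$ is invertible on $K_*^\Gamma(\pi^*\cA)$. This gives
\begin{equation}\label{eqn:mult}
 K_*^\Gamma(\cA\otimes\cA)\cong K_*^\Gamma(\pi^*\cA\otimes\sM)\cong K_*^\Gamma(\pi^*\cA)\ .
\end{equation}
In the coordinates $(g_1g_2,g_2)$ we have $\pi^*\cA=\cA\otimes C(G)$. The equivariant Dirac class of $G$ thus defines $\pi_!\colon K_*^\Gamma(\pi^*\cA)\to K^\Gamma_{*+\dim(G)}(\cA)$. The \emph{Pontrjagin product} $*$ is the composition of the external product with \eqref{eqn:mult} and $\pi_!$.

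\begin{prop}\label{prop:pontrjagin}
For a suitable orientation of the Dirac class, the Pontrjagin product turns $K^\Gamma_{\dim(G)}(\cA)$ into a commutative ring with unit $\mathbf 1$. The map $f\mapsto f\cdot\mathbf 1$ is a surjective ring homomorphism from $R(\Gamma)[\lambda^{-1}]$.
\end{prop}

\begin{proof}
The product is $R(\Gamma)$-bilinear and $\mathbf 1$ is a generator by Thm.~\ref{thm:main}. It therefore suffices to show that $\mathbf 1*\mathbf 1=\mathbf 1$. If $O$ is small, then $\frac12$ is a cut for the whole homotopy on $O\times O$, and the Morita equivalences above respect the trivialisations by this cut. The two trivialisations of the classical part differ by an equivariant line bundle on $O\times O$, which is trivial because $G$ has no characters. So \eqref{eqn:mult} sends $\mathbf 1\times\mathbf 1$ to the pushforward of $1$ along the inclusion of the point $(1,1)$. By functoriality of pushforwards, $\pi_!$ takes this class to~$\mathbf 1$.
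\end{proof}

\subsection{Fusion rules and primary fields}
Let $E$ be a finite-dimensional representation of $G$. Classically, a primary field of charge $E$ from $H_{y'}$ to $H_y$ is a $\hat\lieg$-linear map $H_{y'}\otimes E[z^{\pm1}]\to H_y$, and the fusion rules count such fields \cite{TK}. For $L\bG$ the complex of primary fields from $M$ to $Z$ is
\[
 \RHom_\liep(M\otimes E[z^{\pm1}],\ Z)\ ,
\]
where $\liev$ acts on the first factor. Since the category is not semisimple, the target has to run through the collection that is dual to the $\cW_N(y)$.

\begin{lemma}\label{lem:dual}
For $y\in\cP^+$ there is an object $\nabla_N(y)\in D(\liep)$ with balanced cohomology, on whose weights $e-Nd$ is bounded below, such that the complex $\RHom_\liep(\cW_N(y'),\nabla_N(y))$ is $\C$ for $y'=y$ and zero for all other $y'\in\cP^+$.
\end{lemma}

\begin{proof}
Let $\cS$ be the localising subcategory generated by the $\cW_N(y')$ with $\hgt_N(y')>\hgt_N(y)$, and let $Z\to H_y\to\nabla_N(y)$ be the triangle \eqref{eqn:bousfield}. The generators and $H_y$ have balanced cohomology, and by (W1) its weights satisfy $e-Nd\geq C_0$ for a common constant $C_0$. The same then holds for all objects of $\cS$ and for $\nabla_N(y)$.

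In view of (W2) it remains to show that $\RHom_\liep(\cW_N(y'),Z)=0$ if $\hgt_N(y')\leq\hgt_N(y)$. By \eqref{eqn:koszul} it is enough that each functor $\RHom_\lieb(\Sym^sL_N^{y'}\otimes\C_{y'},\,\cdot\,)$ vanishes on $\cS$. It vanishes on the generators by (W1), Lem.~\ref{lem:semisimple}(a), Lem.~\ref{lem:induced}(b) and Lem.~\ref{lem:height}(b). It commutes with direct sums in $\cS$, because the part of $\extp^*\lien\otimes\Sym^sL_N^{y'}\otimes\C_{y'}$ with $e-Nd\geq C_0$ is finite-dimensional.
\end{proof}

For $U=0$ this construction gives $\nabla_N(y)=H_y$. In general, Thm.~\ref{thm:exceptional} shows that for $M\in\cD_N$ the space $\bigoplus_y\Ext^*_\liep(M,\nabla_N(y))$ is finite-dimensional, and that
\begin{equation}\label{eqn:expand}
 [M]=\sum_{y\in\cP^+}\sum_p(-1)^p\dim\Ext^p_\liep(M,\nabla_N(y))\;[\cW_N(y)]\ .
\end{equation}

\begin{theorem}\label{thm:fusion}
Let $M$ be of finite type and let $N$ be sufficiently large. For every finite-dimensional representation $E$ of $G$ the numbers
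\[
 N_{E,M}^{\,y}=\sum_p(-1)^p\dim\Ext^p_\liep\big(M\otimes E[z^{\pm1}],\ \nabla_N(y)\big)
\]
are well-defined, and they vanish for almost all $y\in\cP^+$ of energy zero. Under the isomorphism of Thm.~\ref{thm:main} the Pontrjagin product is given by
\[
 [\cW(E,L_0)]*[M]=\sum_{y\in\cP^+,\ e(y)=0}N_{E,M}^{\,y}\;[\cW_N(y)]\ .
\]
\end{theorem}

\begin{proof}
All claims are compatible with shifts and cones. By Thm.~\ref{thm:exceptional} we may therefore assume that $M=\cW(A,L)$, and we take $N$ so large that $L\subseteq L_N$. Let $M'=\cW(A\otimes E,L)\in\cD_N$. By Prop.~\ref{prop:pontrjagin} and Lem.~\ref{lem:induced}(a) the left hand side equals $[E]\cdot[M]=[M']$.

The module $E[z^{\pm1}]$ is balanced, so tensoring with it preserves $\cN'$. Since $\nabla_N(y)$ is local, we may replace $M\otimes E[z^{\pm1}]$ by $A\otimes E[z^{\pm1}]\otimes\cF_L$. Filter this module by the $\lieb$-submodules $z^jE[z]\subset E[z^{\pm1}]$. If $j$ is large, then all weights of
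\[
 \extp^*\lien\otimes\Sym^*L\otimes A\otimes z^jE[z]
\]
satisfy $e-Nd<C_0$, with $C_0$ as in the proof of Lem.~\ref{lem:dual}. This stage of the filtration has no extensions with $\nabla_N(y)$. The $j$th layer contributes $\RHom_\liep(M'_j,\nabla_N(y))$, where $M'_j$ is $M'$ with the energy shifted by $-j$. Taken over all $j\in\Z$ and all $y$ of energy zero, these are exactly the complexes $\RHom_\liep(M',\nabla_N(y'))$ with $y'\in\cP^+$. Their total cohomology is finite-dimensional, and \eqref{eqn:expand} for $M'$ gives the formula after setting $q=1$.
\end{proof}

Since $\mathbf 1$ is a generator, this formula determines the ring structure on $R_k^\Gamma(L\bG)$ in terms of representation theory alone.

\subsection{Higher twists and fusion categories}
For odd powers of the exterior algebra twist over $SU(2)$, Evans and Pennig found fusion rings related to the even part of $SU(2)$ \cite[Sec.~5.1.1]{EP1}. This does not persist in higher rank.

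\begin{prop}\label{prop:cubic}
Let $G=SU(3)$, $U=\C^3$ and $a=3$, so that $k=1$. Then $R_1(L\bG)$ is not the Grothendieck ring of a fusion category over $\C$.
\end{prop}

\begin{proof}
The corresponding exponential functor has $F(z)=z^4-z^3$. Let $\bar c_1,\bar c_2$ be the fundamental characters, and let $c_j$ be the character of $\Sym^j\C^3$. By Thm.~\ref{thm:main} and \cite[Thm.~3.11 and Sec.~4.1]{EP2}, the ring $R_1(L\bG)\otimes\Q$ is the quotient of $\Q[\bar c_1,\bar c_2,\lambda^{-1}]$ by $c_2-c_1$ and $c_3-c_2$. We have $c_1=\bar c_1$, $c_2=\bar c_1^2-\bar c_2$ and $c_3=\bar c_1c_2-\bar c_2c_1+1$. With $u=1-\bar c_1$ the relations become $\bar c_2=u^2-u$ and $u^3-u^2+1=0$, and $\lambda=u^3$ is already invertible. Hence
\[
 R_1(L\bG)\otimes\Q\cong\Q[u]/(u^3-u^2+1)\ .
\]
This is a cubic field of discriminant $-23$. It is not Galois, so it does not embed into a cyclotomic field. But every homomorphism from the Grothendieck ring of a fusion category to $\C$ takes values in a cyclotomic field \cite[Thm.~8.51]{ENO}.
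\end{proof}

\end{document}
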